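# The invariant rings of the semisimple Hopf algebras of dimension sixteen, from one syzygy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ferraro, Kirkman, Moore and Won determined the smallest inner-faithful representations of the sixteen nontrivial semisimple Hopf algebras of dimension 16. They computed the invariant rings of the corresponding actions on Artin–Schelter regular algebras and decided which of these rings are regular. We give a short uniform proof. In every case the semi-invariants of the underlying quantum plane are generated by three elements with $x^2-y^2$ proportional to $w^n$, and the invariants are found by listing square-free monomials. The proof uses no structure constants. It also covers all quadratic regular algebras of the minimal dimension, rather than a chosen family.

## 1. Introduction

We work over $\mathbb C$. Throughout, $H$ is one of the sixteen semisimple Hopf algebras of dimension 16 that are neither commutative nor cocommutative, numbered as in Kashina's classification [Ka, Table 1].

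Let $\Gamma$ be the group of characters (one-dimensional modules) of $H$, and put $n=16/|\Gamma|\in\{2,4\}$. A *weight vector of weight* $\mu\in\Gamma$ is a vector spanning a copy of $\mu$. Weights multiply in any $H$-module algebra.

A module is *inner-faithful* if no nonzero Hopf ideal annihilates it. Let $d$ be the least dimension of an inner-faithful module. A *minimal algebra* is a graded $H$-module algebra $A$ that is quadratic and Artin–Schelter (AS) regular of dimension 2 or 3, with $A_1$ inner-faithful of dimension $d$. One calls $H$ a *reflection Hopf algebra* for $A$ if $A^H$ is AS regular.

### Previous work

Ferraro, Kirkman, Moore and Won [F1] found $d$ and the inner-faithful modules of that dimension. They constructed minimal algebras, computed their invariant rings, and decided which of these are regular. To my knowledge theirs is the only proof in the literature.

That proof treats the Hopf algebras family by family, using explicit coproducts and matrices. It handles Nos. 12 and 13 by Drinfeld twists and takes Nos. 14 and 16 from [F2]. Generators are found by a series of inductions, and the resulting tables have 56 rows.

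Related work treats actions on quantum planes with trivial homological determinant [CKWZ], which is the case $d=2$, $\lambda=1$ below. It also treats semi-invariants of reflection Hopf algebras [KZ] and group gradings in dimensions 2 and 3 [C, BR]. Our proof uses no result of these papers or of [F1, F2].

### The theorem

**Theorem.**

**(a)** For Nos. 5, 7, 12, 13, 16 we have $d=2$. There are exactly two inner-faithful modules $V$ of dimension 2, and both are simple.

For the other eleven we have $d=3$, and there are two simple modules $V$ of dimension 2. For each of them, $V\otimes V$ is the sum of the elements of a Klein four-group $E$ of index 2 in $\Gamma$. The inner-faithful modules of dimension 3 are the $V\oplus\mathbb Ct$ in which $t$ has weight $\chi\notin E$.

**(b)** For $V$ as in (a), each character $\mu$ occurs at most once in $V\otimes V$. When it occurs, let $f_\mu$ be a weight vector, and put $B_\mu=T(V)/(f_\mu)$.

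If $d=2$, the minimal algebras are the algebras $B_\lambda$.

If $d=3$, there is a minimal algebra of the form $B_\lambda[t;\sigma]$ exactly when $\lambda\chi=\chi\lambda$, and $\sigma|_V$ is then unique up to a scalar. Any other minimal algebra arises from one of these with $\lambda=\chi^2$, by replacing the relation $f_\lambda$ with $f_\lambda-\eta t^2$ for a scalar $\eta$.

**(c)** The following tables give $A^H$ for every minimal algebra $A$.

For $d=2$, the Hilbert series is $\nu(s)/\big((1-s^4)(1-s^{2n})\big)$. The elements $w,x,y$ are defined explicitly in §4.

| No. | generators of $A^H$ | degrees | $\nu(s)$ | AS regular |
|---|---|---|---|---|
| 5 | $x^2,\ y^2$ | 4, 4 | $1$ | yes |
| 7 | $xy,\ x^4,\ y^4$ | 4, 8, 8 | $1+s^8$ | no |
| 12, 16 with $\lambda\neq1$ | $w,\ x^2$ | 2, 8 | $1+s^2$ | yes |
| 12, 16 with $\lambda=1$ | $w^2,\ x^2,\ wxy$ | 4, 8, 10 | $1+s^{10}$ | no |
| 13 | $w^2,\ wx,\ x^2$ | 4, 6, 8 | $1+s^6$ | no |

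For $d=3$, the Hilbert series is $\nu(s)/(1-s^4)^3$. Label $E=\{1,a,b,c\}$ so that $(\lambda,\chi^2)$ is one of the five pairs listed.

| $(\lambda,\chi^2)$ | generators of $A^H$ | $\nu(s)$ | AS regular |
|---|---|---|---|
| $(a,1)$ | $f_1,\ f_b^2,\ t^2$ | $(1+s^2)^2$ | yes |
| $(a,b)$ | $f_1,\ f_b^2,\ f_bt^2,\ t^4$ | $(1+s^2)(1+s^4)$ | no |
| $(a,a)$ | $f_1,\ f_b^2,\ f_bf_ct^2,\ t^4$ | $(1+s^2)(1+s^6)$ | no |
| $(1,1)$ | $f_a^2,\ f_b^2,\ f_af_bf_c,\ t^2$ | $(1+s^2)(1+s^6)$ | no |
| $(1,a)$ | $f_a^2,\ f_b^2,\ f_af_bf_c,\ f_at^2,\ f_bf_ct^2,\ t^4$ | $1+s^4+2s^6$ | no |

**(d)** $H$ is a reflection Hopf algebra for some minimal algebra if and only if it is one of Nos. 1, 2, 5, 6, 12, 14, 15, 16. Whenever $A^H$ is regular, the product of the degrees of its generators is 16.

### What is new

The main contribution is the proof. A single statement, Proposition 2, replaces the family-by-family calculations, the twists and the inductions. The idea of finding a few semi-invariants and their syzygy first is Klein's method of ground forms [Kl].

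The theorem is also stronger than that of [F1], which considers only Ore extensions when $d=3$. Here the negative answers in (d) hold for all minimal algebras.

The proof occupies §§3–7. Section 8 translates the answer into the coordinates of [F1].

## 2. Results used

We write $\doteq$ for equality up to a nonzero scalar.

**Kashina's classification** [Ka, §3 and Table 1]; see also [XY, §3.1]. Each $H$ has the form $K\oplus Kz$, where $K=\mathbb C^G$ is a Hopf subalgebra and $G$ is a group of order 8. There is an automorphism $g\mapsto\bar g$ of $G$ of order two such that
$$ze_g=e_{\bar g}z,\qquad z^2\in K^\times,\qquad \Delta z=\Theta\,(z\otimes z)\ \text{ for some }\Theta\in(K\otimes K)^\times. \tag{1}$$
Here the $e_g$ are the primitive idempotents of $K$. We need only the following data, and not the values of $z^2$ or $\Theta$.

| Nos. | $G$ | automorphism | $\Gamma$ |
|---|---|---|---|
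| 1, 2, 3, 4 | $C_2^3$ | swaps two factors | $C_2^3$ for 1, 2; $C_4\times C_2$ for 3, 4 |
| 6, 10, 11 | $\mathbb Z_4\times\mathbb Z_2$ | $(j,k)\mapsto(-j,k)$ | $C_2^3$ for 6; $C_4\times C_2$ for 10, 11 |
| 8, 9 | $\mathbb Z_4\times\mathbb Z_2$ | $(j,k)\mapsto(j+2k,k)$ | $C_4\times C_2$ |
| 14, 15 | $D_8$ | inner | $D_8$ |
| 5, 7 | $\mathbb Z_4\times\mathbb Z_2$ | $(j,k)\mapsto(j,j+k)$ | $C_2^3$ for 5; $C_4\times C_2$ for 7 |
| 12, 16 | $D_8$ | swaps two generating reflections | $C_2^2$ |
| 13 | $Q_8$ | swaps $\mathbf i$ and $\mathbf j$ | $C_2^2$ |

**Burnside's theorem for Hopf algebras** [R, PQ]. A module over a semisimple Hopf algebra is inner-faithful if and only if every simple module occurs in one of its tensor powers.

**Standard facts on regular algebras** [AS, ATV]. A quadratic AS regular algebra of dimension $r\in\{2,3\}$ is a noetherian domain with Hilbert series $(1-s)^{-r}$. Skew polynomial rings are AS regular, and so are their Ore extensions by graded automorphisms.

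## 3. Modules

An $H$-module $M$ is graded by $G$, with $M_g=e_gM$. We call $g$ the *colour* of the vectors in $M_g$. Colours multiply in tensor products. By (1), $z$ maps $M_g$ onto $M_{\bar g}$, and $z^2$ acts on $M_g$ by a nonzero scalar. Also $z(\xi\otimes\xi')\doteq z\xi\otimes z\xi'$ for coloured vectors $\xi,\xi'$.

Let $F=\{g\in G:\bar g=g\}$. The decomposition $H=\bigoplus_g(\mathbb Ce_g\oplus\mathbb Cze_g)$ gives all the simple modules.

* Each pair $g\ne h=\bar g$ gives one simple module $V=\mathbb Cu\oplus\mathbb Cv$, where $u,v$ have colours $g,h$. On words in $u,v$, the element $z$ interchanges the two letters, up to a scalar.
* Each $g\in F$ gives two characters of colour $g$, differing in the sign of $z$.

Colour is therefore a surjective homomorphism $\Gamma\to F$ with a kernel $\{1,\phi\}$ of order two. In particular $\phi$ is central, and $n=[G:F]$. Diagonalizing $z$ gives the following rule.

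> **(∗)** Let $\xi,\xi'$ be independent vectors of colour $g\in F$ with $z\xi\doteq\xi'$. Then for some $\gamma\ne0$ the vectors $\xi\pm\gamma\xi'$ are weight vectors. Their weights are the two characters $\mu,\mu\phi$ of colour $g$.

**Lemma 1.** *A module is inner-faithful if and only if it has a two-dimensional simple summand and its colours generate $G$.*

*Proof.* Both conditions are necessary by Burnside's theorem. If they hold, every colour occurs in a tensor power. Hence so does every two-dimensional simple module, and at least one member of each pair $\mu,\mu\phi$. Finally, $u^{\otimes4}$ and $v^{\otimes4}$ have colour 1, so $\phi$ occurs by (∗). Thus all characters occur. ∎

It follows that $d=2$ exactly when $G=\langle g,\bar g\rangle$ for some $g$. In each of the last three rows of the table in §2, exactly two pairs $\{g,\bar g\}$ generate $G$. In the first four rows no pair does. Indeed, $C_2^3$ needs three generators, and in the next three rows $g$ and $\bar g$ have the same image in the quotient $G/G^2\cong C_2^2$.

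From now on, $V=\mathbb Cu\oplus\mathbb Cv$ is simple with colours $g,h$, and is inner-faithful if $d=2$.

**The tensor square.** If $n=2$, a word in $u,v$ has colour in $F$ exactly when its length is even.

If $n=4$, then $G$ is $D_8$ or $Q_8$, and $F$ is its centre. Here $gh$ has order 4, $hg=(gh)^{-1}$, and $F=\langle(gh)^2\rangle$. Words of odd length have colour outside $\langle gh\rangle$.

In both cases $g^2=h^2\in F$ and $gh\ne g^2$. By (∗), the weight vectors of $V\otimes V$ are, up to scalars,
$$u^2\pm\gamma v^2\qquad\text{and, if }n=2,\qquad uv\pm\gamma'vu, \tag{2}$$
with $\gamma,\gamma'\neq0$. Their weights are distinct.

Each $B_\lambda$ is a skew polynomial ring, because a linear substitution turns $u^2\pm\gamma v^2$ into an anticommutator. Conversely, the relation of a two-generated minimal algebra spans a submodule of $V\otimes V$. This proves (a) and (b) for $d=2$.

**The other eleven.** Here $n=2$. The subgroup $N=\langle g,h\rangle$ is proper and contains $1,g,h$, so $|N|=4$. Since $N\neq F$, we have $|N\cap F|=2$. The characters with colour in $N$ therefore form a subgroup $E\subset\Gamma$ of order 4. By (2), they are exactly the summands of $V\otimes V$.

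By Lemma 1, $V\oplus\chi$ is inner-faithful if and only if $\chi\notin E$. This proves (a), except for the claim that $E$ is not cyclic, which is proved in the next section.

## 4. The syzygy

Let $B=B_\lambda$, and let $S\subset B$ be the sum of the components with colour in $F$. It is a subalgebra containing $B^H$. By (2) there are two cases, each with a scalar $\rho\neq0$.

**Case I: $v^2=\rho u^2$.** Put $(w,p,q)=(u^2,uv,vu)$. Then $w$ is central and $pq=qp=\rho w^2$.

**Case II: $vu=\rho uv$, which requires $n=2$.** Put $(w,p,q)=(uv,u^2,v^2)$. Then
$$wp=\rho^2pw,\qquad qw=\rho^2wq,\qquad qp=\rho^4pq,\qquad w^2=\rho pq .$$

In both cases $w\doteq f_{\lambda\phi}$ in $B$. The elements $w,p,q$ span $B_2$, so they generate the even part of $B$. Hence $B_{2m}$ is spanned by $w^m$ and the elements $w^{m-j}p^j$, $w^{m-j}q^j$ with $1\le j\le m$. These form a basis, because $\dim B_{2m}=2m+1$.

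Put $P=p^{n/2}$ and $Q=q^{n/2}$, which have degree $n$. By the description of colours in §3, $S$ has the basis $w^k,\ w^kP^j,\ w^kQ^j$ with $k\ge0$ and $j\ge1$. Thus
$$\operatorname{Hilb}S=\frac{1+s^n}{(1-s^2)(1-s^n)}. \tag{3}$$
Since $zP\doteq Q$, rule (∗) gives weight vectors
$$x=P+\gamma Q,\qquad y=P-\gamma Q$$
for a suitable $\gamma\ne0$. Call their weights $\alpha$ and $\alpha\phi$. If $n=2$, then $w,x,y$ are, up to scalars, the three $f_\mu$ with $\mu\ne\lambda$.

**Proposition 2.** *The elements $w,x,y$ commute up to sign, and*
$$xy=yx,\qquad x^2-y^2\doteq w^n .$$
*Their squares have a common weight $\kappa$. The subalgebra $Z=\mathbb C[w^2,x^2]$ is a polynomial ring, and $S$ is a free $Z$-module on the eight square-free monomials in $w,x,y$.*

*Proof.* We have $PQ\doteq QP\doteq w^n$, and
$$x^2-y^2=2\gamma(PQ+QP),\qquad yx-xy=2\gamma(PQ-QP). \tag{4}$$
The weights of $w^2,x^2,y^2$ are $\lambda^2,\alpha^2,\alpha^2$.

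In Case I the elements $w,P,Q$ commute, and (4) gives the stated relations. If $n=4$, then $\Gamma=C_2^2$, so $\lambda^2=\alpha^2=1$. If $n=2$, comparing weights in $x^2-y^2\doteq w^2$ gives $\alpha^2=\lambda^2$.

Every $V$ admits a relation as in Case I. So we have shown that, when $n=2$, the four characters in $V\otimes V$ have the same square $\kappa$. This is a property of $V$ alone, and hence it holds in Case II as well.

In Case II, the element $yx-xy$ lies in the weight space of $\kappa\phi$. By (4) it is a multiple of $w^2$, which has weight $\kappa$. It is therefore zero. Hence $pq=qp$, so $x^2-y^2\doteq w^2$ and $\rho^4=1$. It follows that $w$ commutes with both $p$ and $q$ up to the same sign $\rho^2$, and so also with $x$ and $y$.

In both cases, $Z$ is now central in $S$ and contains $y^2$. Since $w,x,y$ generate $S$, the eight square-free monomials span $S$ over $Z$. A free module on generators of these degrees, over a polynomial ring with generators of degrees $4$ and $2n$, has Hilbert series
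$$\frac{(1+s^2)(1+s^n)^2}{(1-s^4)(1-s^{2n})}.$$
This equals (3), so there are no relations. ∎

When $n=2$, the syzygy shows that any two of $w^2,x^2,y^2$ generate $Z$. When $\kappa=1$, the proposition gives
$$B^H=\bigoplus Zm,\qquad m\text{ a square-free monomial of trivial weight.} \tag{5}$$
If $d=3$, then $1\in E$ forces $\kappa=1$. So $E$ is a Klein four-group, which completes (a).

## 5. The invariants when $d=2$

**Nos. 5 and 7.** Here $g^2=(2,0)$ and $gh=(2,1)$ form a basis of $F\cong C_2^2$. One of them is the colour of $w$, and the other is the colour of $x$ and $y$. So the part of $S$ of colour 1 is $Z\oplus Zxy$, where $Z=\mathbb C[x^2,y^2]$ and $xy$ has weight $\kappa\phi$.

The weights of $w,x,y$ generate the abelian group $\Gamma$, and each has square $\kappa\in\{1,\phi\}$. Hence $\kappa=1$ if and only if $\Gamma=C_2^3$.

* For No. 5, $\kappa=1$, so $B^H=Z$.
* For No. 7, $\kappa=\phi$, so $B^H=Z'\oplus Z'xy$ with $Z'=\mathbb C[x^4,x^2y^2,y^4]$. Its Hilbert series is $(1+s^4)(1+s^8)/(1-s^8)^2$.

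**Nos. 12 and 16.** Here $\kappa=1$. The element $w$ has colour $g^2=1$, so $\lambda\in\{1,\phi\}$. The elements $x,y$ have colour $(gh)^2\ne1$, and $xy$ has weight $\phi$. As $w$ has weight $\lambda\phi$, the monomials in (5) are $1,w$ if $\lambda=\phi$, and $1,wxy$ if $\lambda=1$.

**No. 13.** Here $\kappa=1$, and $w,x,y$ all have colour $-1\in Q_8$. Choose the sign of $\gamma$ so that $x$ has the same weight as $w$. The monomials in (5) are then $1,wx$.

This gives the generators and Hilbert series in the first table.

## 6. The algebras and invariants when $d=3$

Let $t$ have weight $\chi\notin E$. Its colour lies in $F\setminus N$.

**Ore extensions.** The colours of $t\otimes V$ and $V\otimes t$ lie in the two-element set $G\setminus(N\cup F)$. So both modules are isomorphic to the same simple module $V'$. By Schur's lemma there is an $H$-isomorphism
$$t\otimes\xi\mapsto\sigma(\xi)\otimes t,\qquad\sigma\in GL(V),$$
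unique up to a scalar. These are exactly the $\sigma$ for which the relations $t\xi-\sigma(\xi)t$ span a submodule.

Applying the isomorphism twice shows that $t\otimes f\mapsto(\sigma\otimes\sigma)(f)\otimes t$ is $H$-linear. Comparing weights gives
$$(\sigma\otimes\sigma)(f_\lambda)\doteq f_{\chi\lambda\chi^{-1}}.$$
Thus $\sigma$ induces an automorphism of $B_\lambda$ exactly when $\lambda\chi=\chi\lambda$. In that case $A=B_\lambda[t;\sigma]$ is a minimal algebra.

**Their invariants.** All colours of $B_\lambda$ lie in the index-two subgroup $N$, so invariants involve only even powers of $t$. Since $t$ has colour in $F$, they lie in $\bigoplus_jSt^{2j}$. Moreover $\chi^2\in E$, so $t^4$ is invariant. By Proposition 2,
$$A^H=\bigoplus_{j\ge0}\Big(\bigoplus_{\operatorname{wt}m=1}Zm\ \oplus\bigoplus_{\operatorname{wt}m=\chi^2}Zm\,t^2\Big)t^{4j}, \tag{6}$$
where $m$ runs over the square-free monomials in the three $f_\mu$ with $\mu\ne\lambda$. The monomials needed are these.

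| | weight $1$ | weight $a$ | weight $b$ |
|---|---|---|---|
| $\lambda=a$ | $1,\ f_1$ | $f_bf_c,\ f_1f_bf_c$ | $f_b,\ f_1f_b$ |
| $\lambda=1$ | $1,\ f_af_bf_c$ | $f_a,\ f_bf_c$ | $f_b,\ f_af_c$ |

Substituting them in (6) gives the generators and Hilbert series in the second table.

**All other minimal algebras.** This step is needed only for the part of the theorem that goes beyond [F1].

Let $A=T(V\oplus\mathbb Ct)/(R)$ be minimal. Then $\dim R=3$, and $R$ contains no nonzero pure tensor because $A$ is a domain. Separating by colour gives $R=R_0\oplus R_1$, with
$$R_0\subset(V\otimes V)\oplus\mathbb Ct^2,\qquad R_1\subset(t\otimes V)\oplus(V\otimes t)\cong V'\oplus V' .$$
Every plane in $V\otimes V$ contains a nonzero pure tensor, since the determinant has a nontrivial zero on it. So $\dim R_0\le2$. As $\dim R_1$ is even, we get $\dim R_0=1$ and $\dim R_1=2$.

The space $R_1$ meets both summands trivially, so it consists of the relations $t\xi-\sigma(\xi)t$ above. The line $R_0\neq\mathbb Ct^2$ is spanned by some $f_\lambda-\eta t^2$, where $\eta=0$ unless $\lambda=\chi^2$.

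Now $t$ is a normal element of the domain $A$. Conjugation by $t$ therefore induces the automorphism $\sigma$ of $A/tA=B_\lambda$, and so $\lambda\chi=\chi\lambda$. This completes (b).

The $t$-adic filtration of $A$ is $H$-stable and finite in each degree, with associated graded algebra $B_\lambda[t;\sigma]$. Since $H$ is semisimple, $\operatorname{gr}(A^H)=(\operatorname{gr}A)^H$. So the Hilbert series of $A^H$ is the one in the table. The listed words have trivial weight in $A$ and lift generators of $\operatorname{gr}(A^H)$, so they generate $A^H$.

## 7. Regularity

**Rows marked "yes".** The algebras $\mathbb C[x^2,y^2]$, $\mathbb C[w,x^2]$ and $\mathbb C[f_1,f_b^2]$ are commutative polynomial rings, by Proposition 2. This settles the two rows with $d=2$.

In the row $(a,1)$ we have $\lambda\ne\chi^2$, so $\eta=0$. Then (6) reads $A^H=\bigoplus_jB^Ht^{2j}$ with $B^H=\mathbb C[f_1,f_b^2]$. This is the Ore extension $B^H[t^2;\sigma^2]$, which is AS regular.

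The products of the degrees in these three rows are $4\cdot4$, $2\cdot8$ and $2\cdot4\cdot2$.

**Rows marked "no".** The integral of $H$ makes $A^H$ a direct summand of $A$ as an $A^H$-bimodule. Since $A$ is noetherian, so is $A^H$.

Suppose $A^H$ had finite global dimension. Its trivial module would then have a finite resolution by finitely generated graded free modules, so $1/\operatorname{Hilb}A^H$ would be a polynomial. Hence $\nu(s)$ would divide the stated denominator. Every root of $\nu$ would then be an 8th root of unity if $d=2$, and a 4th root of unity if $d=3$.

This fails in every row marked "no". For $1+s^4+2s^6$, the product of the roots is $1/2$. In the other rows the roots are evident. This proves (c).

**Proof of (d).** For $d=2$, the first table gives Nos. 5, 12 and 16.

For $d=3$, the ring $A^H$ is regular exactly when $\lambda\neq1$ and $\chi^2=1$. The central element $\lambda=\phi\in E$ is allowed for every $\chi$. So a regular invariant ring occurs if and only if $\Gamma$ has an involution outside $E$, that is, more than three involutions. This holds for $C_2^3$ and $D_8$, and fails for $C_4\times C_2$. By the table in §2, it gives Nos. 1, 2, 6, 14 and 15. ∎

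## 8. Translation into the coordinates of [F1]

This section is not used in the proof. To recover the tables of [F1], one only has to write the $f_\mu$ in the bases used there.

**Nos. 1–11 and 15.** Suppose that $zu=\beta v$ and $zv=\beta'u$, and that $\Theta$ acts on $\xi\otimes\xi'$ by the scalar $\theta_{\xi\xi'}$. (For Nos. 1–4, our $z$ is called $w$ in [F1].) Then $z$ acts by
$$u^2\mapsto\beta^2\theta_{vv}v^2,\quad v^2\mapsto\beta'^2\theta_{uu}u^2,\quad uv\mapsto\beta\beta'\theta_{vu}vu,\quad vu\mapsto\beta\beta'\theta_{uv}uv,\quad t^2\mapsto\chi(z)^2\theta_{tt}t^2 .$$
When $G$ is abelian, $\sigma\doteq\operatorname{diag}(\theta_{tv},\theta_{vt})$. For No. 15, one applies the coproducts of the generators $\mathsf a,\mathsf b$ of [F1] directly.

Write $i=\sqrt{-1}$. Let $\varepsilon=1$ for the module $\pi_1$ of [F1], and $\varepsilon=-1$ for $\pi_2$. Let $\delta=\pm1$ be the value of $\chi$ on the grouplike $\mathsf x$ for Nos. 1 and 3, and on $\mathsf{ab}$ for No. 15. The constants in (2) and the distinguished vectors are as follows.

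| No. | $(\gamma,\gamma')$ | $f_1$ | $f_{\chi^2}$ |
|---|---|---|---|
| 1 | $(1,i)$ | $u^2+\varepsilon v^2$ | $f_1$ |
| 2 | $(1,1)$ | $u^2+\varepsilon v^2$ | $f_1$ |
| 3 | $(1,i)$ | $u^2+v^2$ | $u^2-v^2$ |
| 4 | $(1,1)$ | $u^2+v^2$ | $u^2-v^2$ |
| 6 | $(1,1)$ | $uv+\varepsilon vu$ | $f_1$ |
| 8, $\pi_1$ | $(1,1)$ | $uv-vu$ | $u^2-v^2$ |
| 8, $\pi_2$ | $(1,1)$ | $u^2+v^2$ | $uv+vu$ |
| 9, $\pi_1$ | $(1,1)$ | $uv+vu$ | $u^2-v^2$ |
| 9, $\pi_2$ | $(1,1)$ | $u^2+v^2$ | $uv-vu$ |
| 10 | $(1,1)$ | $uv+vu$ | $uv-vu$ |
| 11 | $(1,1)$ | $uv-vu$ | $uv+vu$ |
| 15, $\pi_1$ | $(1,1)$ | $uv-vu$ | $uv-\delta vu$ |
| 15, $\pi_2$ | $(i,i)$ | $u^2+iv^2$ | $u^2+\delta iv^2$ |

For Nos. 5 and 7, $(\gamma,\gamma')=(i,i)$.

Up to a scalar, $\sigma=\operatorname{diag}(1,-\delta)$ for Nos. 1 and 3. For No. 15 it is $\pi_1(\mathsf a+\mathsf b)$ or $\pi_2(\mathsf a+\delta\mathsf b)$. In all other rows it is $\operatorname{diag}(1,-1)$.

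If $x,y=p\pm\zeta q$, then $Z=\mathbb C[w^2,\ p^2+\zeta^2q^2]$ and $xy=p^2-\zeta^2q^2$. These identities put our generators in the form used in [F1].

**Nos. 12 and 13.** In [F1] these are twists of group algebras by an element $J$. The module $V$ has a basis $X,Y$ on which a grouplike $\mathsf b$ acts by $\operatorname{diag}(1,-1)$, and $J$ scales $XX,XY,YX,YY$ by $1,i,-i,1$.

The stable lines $X^2-Y^2$ and $XY-YX$ of the group thus become $X^2-Y^2$ and $XY+YX$. The first is $f_1$ for No. 12. Hence our $u,v$ are $X\pm iY$. Since $\mathsf b$ swaps them, our $x,y$ are $(uv)^2\pm(vu)^2$. Up to scalars:

| relation | $w$ | $x$ | $y$ |
|---|---|---|---|
| $XY+YX$ | $X^2-Y^2$ | $X^4+6X^2Y^2+Y^4$ | $XY(X^2+Y^2)$ |
| $X^2-Y^2$ | $XY+YX$ | $X^2(XY-YX)$ | $(XY)^2+(YX)^2-6X^4$ |

**Corrections.** These substitutions reproduce the tables in the arXiv version of [F1], with three corrections. None of them affects degrees or regularity.

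1. For the relations $u^2\pm v^2$, the rows of Nos. 3 and 4 should be interchanged.
2. For No. 7, the generator $u^2v^2(u^4+v^4)$ should be $u^2v^2(u^4-v^4)$.
3. For No. 12, the printed generator of degree 10 is odd in $Y$, so $\mathsf b$ negates it. It should be replaced by $wxy$.

**Nos. 14 and 16.** For these, [F1] gives no tables and quotes [F2]. For No. 16, our theorem gives four minimal algebras, of which two have regular invariants. For No. 14, it gives sixteen one-parameter families of Ore extensions, of which four have regular invariants.

These numbers of regular cases agree with the case $m=4$ of the theorem in the introduction of [F2]. The numbers quoted in [F1] differ, and cannot be counts of isomorphism classes. For example, [F1] speaks of eight two-dimensional representations of No. 16, which has only three simple modules of that dimension.
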